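\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Extremal extensions of the Choi map detect all PPT entangled
states of rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sengupta and Arvind found that the Choi map, preceded by a suitable
rotation, detects the PPT (positive under partial transpose) entangled
states of two UPB (unextendable product bases), TILES and PYRAMID. We
prove that the Choi map, preceded by an explicit local filter, detects
every PPT entangled state of rank four, and in particular the state of
every two-qutrit UPB. Transposition and the filtered Choi map therefore
decide separability for all bipartite states of rank at most four. The
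result is sharp in two respects. There are UPB states for which no
unitary can replace the filter, and there are PPT entangled states of
rank five for which every filter fails. We also give filters for the
GenTiles families of UPB in all dimensions other than $4\otimes4$.
\end{abstract}
\maketitle

\section{Introduction}
\label{introduction}
A basic task in quantum information theory is to tell entangled states
from separable ones. A state $\rho$ on
$\mathbb{C}^m\otimes\mathbb{C}^n$ is separable when it is a mixture of
pure product states,
\begin{equation}
\rho=\sum_j p_j\proj{x_j\otimes y_j},\qquad p_j>0,
\end{equation}
and is entangled otherwise. A positive (P) map $\varphi$ acting on one
subsystem keeps every separable state positive. If the map is not
completely positive (CP), then $(1\otimes\varphi)\rho$ may have a
negative eigenvalue, and we say that $\varphi$ detects $\rho$.
Transposition detects all entangled states in dimensions $2\otimes2$ and
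$2\otimes3$~\cite{wor,peres,H1}. In larger dimensions it misses the PPT
entangled states, and the oldest map that detects some of these is the
Choi map~\cite{choi,choilam}.

UPB are a standard source of such states. A UPB is an incomplete
orthogonal set of product vectors to which no further product vector is
orthogonal. The normalized projector onto its complement is PPT and
entangled~\cite{B2,T2}. For two qutrits this state has rank four, the
least possible for a PPT entangled state~\cite{hlvc}. Conversely, every
two-qutrit PPT entangled state of rank four comes from a UPB state by
invertible local operations. This was conjectured in~\cite{lms} and
proved by Chen and Djokovi\'c~\cite{CD} and by Skowronek~\cite{sko1}. The
entanglement of these states can be certified from their
range~\cite{CD0}, or by a P map built separately for each UPB~\cite{T1}.

Sengupta and Arvind~\cite{SA} took a different route, keeping the Choi
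map $\varphi$ fixed and forming its extremal extensions
$\varphi_B(X)=\varphi(BXB^\dag)$. By computing eigenvalues along a
one-parameter family of rotations $B$, they showed that the TILES and
PYRAMID states are detected. They left open the other two-qutrit UPB and
the case of higher dimensions. Das, Sengupta and Arvind~\cite{DSA}
interpreted $B$ as a local filter. Halder and Sengupta~\cite{HS} used a
fixed rotation to detect some noisy TILES states and examples in
$4\otimes3$. Recent papers construct new maps adapted to particular
families of states~\cite{ho,sacchi}. In the opposite direction,
Skowronek~\cite{sko2} proved that no finite set of P maps detects all
entangled states of two qutrits, even with arbitrary filters. As far as we
know, it has not been determined whether one map suffices for all states
of rank four, or at which rank the filtered Choi map first fails.

In this work we answer both questions. Every PPT entangled state of rank
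four is detected by one of six extensions of the Choi map, which are read
off from four product vectors in its kernel. Non-unitary filters are
needed for this, even for UPB states. At rank five there are PPT entangled
states that no extension detects.

The paper is organized as follows. Section~\ref{construction} constructs
the filters and proves the rank four theorem. Section~\ref{choi-upb}
gives a closed formula for the filter of an arbitrary two-qutrit UPB, and
obtains the two sharpness results from the TILES and PYRAMID
constructions. Section~\ref{examples} treats UPB in higher dimensions, and
Section~\ref{conclusions} concludes.

\section{Extremal extensions and states of rank four}
\label{construction}
\subsection{The Choi map}
Up to normalization, the Choi map is
\begin{equation}
\varphi:((x_{kl}))\longmapsto\begin{pmatrix}
x_{11}+x_{22} & -x_{12} & -x_{13}\\
-x_{21} &x_{22}+x_{33} & -x_{23}\\
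-x_{31} & -x_{32} & x_{33}+x_{11}
\end{pmatrix}.
\end{equation}
It is extremal among P maps~\cite{choilam,ha}, and so is $\varphi_B$ for
invertible $B$~\cite{SA}. The other variant of the Choi map differs from
$\varphi$ by a permutation of the basis, so our results apply to it as
well.

Let $e_1,e_2,e_3$ be the standard basis, with subscripts read modulo $3$.
For matrices $A$ and $B$ with three rows, put
\begin{equation}
W_{A,B}(\rho)=\langle\omega_A|(1\otimes\varphi_B)\rho|\omega_A\rangle,
\qquad \omega_A=\sum_k A^\dag e_k\otimes e_k .
\end{equation}
Every vector is of the form $\omega_A$. Hence $\varphi_B$ detects $\rho$
if and only if $W_{A,B}(\rho)<0$ for some $A$. On product vectors we have
$W_{A,B}(\proj{x\otimes y})=F(Ax,By)$, where
\begin{equation}
F(x,y)=\sum_k|x_k|^2\left(2|y_k|^2+|y_{k+1}|^2\right)
-\Big|\sum_k x_ky_k\Big|^2 .
\label{form}
\end{equation}
We call a nonzero vector \emph{flat} if its three components have equal
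moduli, and a \emph{coordinate vector} if it is a multiple of some $e_k$.
The zeros of $F$ are known (see~\cite{choilam,sko2}). We include a proof
because they are used throughout.

\begin{lemma}\label{zeros}
We have $F\geq0$. For nonzero $x$ and $y$, $F(x,y)=0$ exactly when either
$y$ is flat and $x\propto\bar y$ (a flat zero), or $x\propto e_{k+1}$ and
$y\propto e_k$ for some $k$ (a corner). In particular, at a zero the
direction of either vector determines that of the other.
\end{lemma}
{\bf Proof:}
If $y=e_k$, then $F=|x_k|^2+|x_{k-1}|^2$. If $y$ is not a coordinate
vector, all $d_k=2|y_k|^2+|y_{k+1}|^2$ are positive. The Cauchy--Schwarz
inequality then gives $F\geq(1-S)\sum_kd_k|x_k|^2$ with
$S=\sum_k|y_k|^2/d_k$. If one component of $y$ vanishes, then $S<1$.
Otherwise let $r_k=|y_{k+1}/y_k|^2$. Since $r_1r_2r_3=1$,
\begin{equation}
1-S=\frac{r_1r_2+r_2r_3+r_3r_1-3}{(2+r_1)(2+r_2)(2+r_3)}\geq0,
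\end{equation}
with equality only for flat $y$. For flat $y$, equality in the
Cauchy--Schwarz inequality means $x\propto\bar y$.
\eop

\subsection{Construction of the filters}
Product vectors $a_m\otimes b_m$ in $\mathbb{C}^3\otimes\mathbb{C}^3$ are
in \emph{general position} if any three of the $a_m$ are linearly
independent, and likewise any three of the $b_m$. Four such vectors can be
rescaled so that
\begin{equation}
a_1+a_2+a_3+a_4=0,\qquad b_1+b_2+b_3+b_4=0.
\label{sumzero}
\end{equation}
For each pair $i<k$ in $\{1,2,3,4\}$, with complementary pair $p<q$, define
two invertible matrices by their rows:
\begin{equation}
A_{ik}=\begin{pmatrix}\langle a_i-a_k|\\ \langle a_p-a_q|\\
\langle a_i+a_k|\end{pmatrix},\qquad
B_{ik}=\begin{pmatrix}\langle b_k-b_i|\\ \langle b_q-b_p|\\
\langle b_i+b_k|\end{pmatrix}.
\label{filters}
\end{equation}

\begin{theorem}\label{four}
Let $\rho$ be a two-qutrit PPT state whose kernel contains four product
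vectors $a_m\otimes b_m$ in general position, scaled as
in~(\ref{sumzero}). Then $\rho$ is entangled if and only if one of the six
maps $\varphi_{B_{ik}}$ detects it.
\end{theorem}
{\bf Proof:}
By~(\ref{sumzero}) there are unique vectors $x_{ik}$ and $y_{ik}$ with
\begin{equation}
\langle a_m|x_{ik}\rangle=\delta_{mi}-\delta_{mk},\qquad
\langle b_m|y_{ik}\rangle=\delta_{mp}-\delta_{mq}\qquad(m=1,\dots,4).
\end{equation}
We first show that the numbers
$c_{ik}=\langle a_i\otimes b_p|\rho|a_k\otimes b_q\rangle$ are real and
that
\begin{equation}
\rho=\sum_{i<k}c_{ik}\proj{x_{ik}\otimes y_{ik}}.
\label{expansion}
\end{equation}
Let $\rho^\Gamma$ be the partial transpose on the second system, and put
\begin{equation}
R(ij,kl)=\langle a_i\otimes b_j|\rho|a_k\otimes b_l\rangle
=\langle a_i\otimes \bar b_l|\rho^\Gamma|a_k\otimes \bar b_j\rangle .
\end{equation}
Since $R(mm,mm)=0$ and $\rho^\Gamma\geq0$, each $a_m\otimes\bar b_m$ lies
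in the kernel of $\rho^\Gamma$. Thus $R(ij,kl)=0$ whenever the sets
$\{i,k\}$ and $\{j,l\}$ meet. By~(\ref{sumzero}), the sum of $R$ over any
one index is also zero.

Fix $i\neq k$. Only $j,l\in\{p,q\}$ contribute, so the sums over $j$ and
$l$ give
\begin{equation}
R(ip,kq)=R(iq,kp)=-R(ip,kp)=-R(iq,kq).
\end{equation}
Fixing $j=p$ and $l=q$ instead, and summing over the other two indices,
gives $R(ip,kq)=R(kp,iq)$. The last number is the complex conjugate of
$R(iq,kp)$. So $c_{ik}$ is real and symmetric in $i$ and $k$. These
relations say that the two sides of~(\ref{expansion}) have the same
elements $R(ij,kl)$ whenever $i\neq k$. The elements with $i=k$ then agree
by~(\ref{sumzero}). The vectors $a_i\otimes b_j$ span the whole space, so
(\ref{expansion}) follows.

We now apply the filters. After relabelling it suffices to consider
$A=A_{12}$ and $B=B_{12}$, which act as follows:
\begin{equation}
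\begin{array}{c|cccccc}
ik&12&13&14&23&24&34\\ \hline
Ax_{ik}&(2,0,0)&(1,-1,1)&(1,1,1)&(-1,-1,1)&(-1,1,1)&(0,2,0)\\
By_{ik}&(0,-2,0)&(1,-1,1)&(1,1,1)&(-1,-1,1)&(-1,1,1)&(-2,0,0)
\end{array}
\end{equation}
The four middle columns are flat zeros of $F$ and the last is a corner. On
the first column $F=16$. Therefore
\begin{equation}
W_{A_{ik},B_{ik}}(\rho)=16\,c_{ik}.
\label{coefficient}
\end{equation}
If none of the six maps detects $\rho$, all $c_{ik}$ are nonnegative and
(\ref{expansion}) is a separable decomposition. The converse holds because
the maps are positive.
\eop

The six product vectors orthogonal to four in general position appear
in~\cite{CD}. The idea of writing a PPT entangled state of rank four as a
real combination of six pure product states is due to Ha and
Kye~\cite{HK}, who use six vectors in general position. The six vectors
in~(\ref{expansion}) are not in general position. Their advantage is that
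any five of them can be filtered into zeros of the Choi map, which then
reads off the sixth coefficient.

\begin{theorem}\label{rankfour}
Every PPT entangled state of rank at most four on
$\mathbb{C}^m\otimes\mathbb{C}^n$ is detected by $\varphi_B$ for some
$3\times n$ matrix $B$ of rank three. Hence a bipartite state of rank at
most four is separable if and only if it is PPT and
$(1\otimes\varphi_B)\rho\geq0$ for all $B$.
\end{theorem}
{\bf Proof:}
A PPT state is separable if its rank does not exceed the larger of the
ranks of its two reduced states~\cite{hlvc}, or if it is supported on
$2\otimes3$ or $3\otimes2$~\cite{H1}. A PPT entangled state of rank at
most four therefore has rank exactly four, and both its reduced states have
rank three. Restricting to their supports makes it a two-qutrit state. The
kernel of any two-qutrit PPT entangled state of rank four contains exactly
six product vectors up to scale, and they are in general
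position~\cite[Theorem~22]{CD}. Apply Theorem~\ref{four} to any four of
them.
\eop

\section{The Choi map and two-qutrit UPB}
\label{choi-upb}
\subsection{The TILES construction}
Every two-qutrit UPB has five members $a_m\otimes b_m$, which can be
labelled modulo $5$ so that $a_m\perp a_{m\pm1}$ and
$b_m\perp b_{m\pm2}$~\cite{T2}. They are in general position, since
otherwise a product vector could be chosen orthogonal to three of them on
one side and to the remaining two on the other. Choose orthonormal bases
with $e_1\propto a_2$, $e_3\propto a_3$ on the first system and
$e_1\propto b_1$, $e_3\propto b_4$ on the second. By general position, no
component of $s=a_0$ or $t=b_0$ vanishes, and we fix the phases of the
bases to make all these components positive. Up to normalization the UPB
is then
\begin{equation}
\begin{gathered}
e_1\otimes(t_2e_1-t_1e_2),\qquad (s_2e_1-s_1e_2)\otimes e_3,\\
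e_3\otimes(t_3e_2-t_2e_3),\qquad (s_3e_2-s_2e_3)\otimes e_1,\qquad
s\otimes t .
\end{gathered}
\label{upb}
\end{equation}
Conversely, (\ref{upb}) is orthogonal and in general position, and hence a
UPB, for all unit vectors $s,t$ with positive components. We write
$\rho(s,t)$ for its state. TILES is the case $s=t=(1,1,1)/\sqrt3$.

Let $\tau_0=(e_1+e_2+e_3)\otimes(e_1+e_2+e_3)$, and introduce the five
tiles
\begin{equation}
\begin{gathered}
\tau_1=e_1\otimes(e_1+e_2),\qquad \tau_2=(e_1+e_2)\otimes e_3,\\
\tau_3=e_3\otimes(e_2+e_3),\qquad \tau_4=(e_2+e_3)\otimes e_1,\qquad
\tau_5=e_2\otimes e_2 .
\end{gathered}
\label{tiles}
\end{equation}
Put $D_s={\rm Diag}(s_1,s_2,s_3)$, and define $D_t$ in the same way. The
vectors $(D_s\otimes D_t)\tau_r$, $r=1,\dots,5$, are an orthogonal basis of
the complement of the first four vectors in~(\ref{upb}). Hence, for some
positive numbers $w_r$,
\begin{equation}
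4\rho(s,t)=(D_s\otimes D_t)\Big(\sum_{r=1}^5w_r\proj{\tau_r}
-\proj{\tau_0}\Big)(D_s\otimes D_t).
\label{tilestate}
\end{equation}
The matrices
\begin{equation}
A_0=\begin{pmatrix}1&0&1\\-1&2&-1\\1&0&-1\end{pmatrix},\qquad
B_0=\begin{pmatrix}-1&2&-1\\-1&0&-1\\1&0&-1\end{pmatrix}
\end{equation}
send $\tau_1,\dots,\tau_4$ to flat zeros, $\tau_5$ to $4e_2\otimes e_1$ and
$\tau_0$ to $-4e_1\otimes e_2$. Thus
\begin{equation}
W_{A_0,B_0}(\proj{\tau_r})=16\,\delta_{r0},\qquad
W_{A_0D_s^{-1},\,B_0D_t^{-1}}\big(\rho(s,t)\big)=-4 .
\label{tilevalue}
\end{equation}
So the filter $B=B_0D_t^{-1}$ detects the state of an arbitrary two-qutrit
UPB.

The same filter detects $\lambda\proj{s\otimes t}+(1-\lambda)\rho(s,t)$ for
all $\lambda<1/5$. For $\lambda\geq1/5$ this mixture is separable
by~(\ref{tilestate}). Any member of the UPB can play the role of
$s\otimes t$, so the whole entangled range of these mixtures is detected.
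The rotation used for TILES in~\cite{HS} covers only part of it.

The extensions applied to UPB in~\cite{SA} were unitary. The next theorem
shows that these cannot cover all UPB.

\begin{theorem}\label{unitary}
Let $s\propto(1,1,1)$ and $t\propto(\delta,1,1)$. For all sufficiently
small $\delta>0$, the operator $(1\otimes\varphi_U)\rho(s,t)$ is positive
definite for every unitary $U$.
\end{theorem}
{\bf Proof:}
At $\delta=0$ the vectors~(\ref{upb}) are still nonzero and orthogonal.
Their complement has the orthogonal basis $p_m\otimes q_m$ given by
\begin{equation}
\begin{array}{c|cccc}
m&1&2&3&4\\ \hline
p_m&\ e_2+e_3\ &\ e_1-e_2\ &\ e_1+e_2\ &\ e_1+e_2-2e_3\\
q_m&e_1&e_2&e_2-e_3&e_2+e_3
\end{array}
\end{equation}
Any three of the $p_m$ are linearly independent. By continuity in $\delta$
and compactness of the unitary group, it suffices to prove the claim at
$\delta=0$. If it fails there, then $F(Ap_m,Uq_m)=0$ for all $m$, for some
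$A\neq0$ and some unitary $U$. The $q_m$ are pairwise non-parallel, so by
Lemma~\ref{zeros} the nonzero $Ap_m$ are too. At least two of them are
nonzero, so $A$ has rank at least two.

Suppose that one of $Ap_2,Ap_3,Ap_4$ vanishes. The other three $Ap_m$ are
then nonzero, and each corresponding $Uq_m$ is a flat vector or a
coordinate vector. These three $Uq_m$ are linearly independent, and $Uq_1$
is orthogonal to the other two. A flat vector is never orthogonal to a
coordinate vector, so all three are of the same kind. By Lemma~\ref{zeros}
the three $Ap_m$ are then linearly independent, although $A$ is singular.

Hence $Ap_2,Ap_3,Ap_4$ are nonzero, and each of $Uq_2,Uq_3,Uq_4$ is flat or
a coordinate vector. The last two are orthogonal, so they are of the same
kind. They have equal length, and their sum is $2Uq_2$. If they are
coordinate vectors, the sum has exactly two nonzero components. If they are
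flat, the ratios of their components are three phases with sum zero. The
components of the sum then have moduli proportional to
$|1+e^{i(\theta+2\pi k/3)}|$, $k=1,2,3$, which are not all equal and of
which at most one vanishes. In both cases $Uq_2$ is neither flat nor a
coordinate vector, a contradiction.
\eop

\subsection{The PYRAMID construction}
The PYRAMID UPB~\cite{B2} consists of the vectors
$\psi_j=\nu_j\otimes\nu_{2j}$, with $j$ read modulo $5$ and
\begin{equation}
\nu_j=N\Big(\cos\frac{2\pi j}{5},\sin\frac{2\pi j}{5},h\Big),\qquad
h=\tfrac12\sqrt{1+\sqrt5},\qquad N=\frac{2}{\sqrt{5+\sqrt5}}.
\end{equation}
They satisfy $\sum_j\psi_j=\sqrt5\,e_3\otimes e_3$. Therefore
\begin{equation}
\sigma_\epsilon=\frac{1}{5-\epsilon}\Big(\sum_{j=1}^5\proj{\psi_j}
-\epsilon\proj{e_3\otimes e_3}\Big)
\end{equation}
is a state of rank five for $0<\epsilon<1$ and of rank four for
$\epsilon=1$. It equals its partial transpose, because all the vectors are
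real. These states are instances of the construction of PPT entangled
states in~\cite{HK}. We show that they mark the limit of
Theorem~\ref{rankfour}.

\begin{theorem}\label{rankfive}
For all sufficiently small $\epsilon>0$, the rank five PPT state
$\sigma_\epsilon$ is entangled, and yet
$(1\otimes\varphi_B)\sigma_\epsilon\geq0$ and
$(\varphi_B\otimes1)\sigma_\epsilon\geq0$ for every complex $3\times3$
matrix $B$.
\end{theorem}

We work in a more symmetric frame. For $i=1,\dots,5$ let
\begin{equation}
u^i=\frac1{\sqrt5}\Big(2\cos\frac{2\pi i}{5},2\sin\frac{2\pi i}{5},1\Big),
\qquad
v^i=\frac1{\sqrt5}\Big(2\cos\frac{4\pi i}{5},2\sin\frac{4\pi i}{5},1\Big),
\end{equation}
and let $u^6=e_3$, $v^6=-e_3$. Both sets consist of unit vectors along the
six axes of an icosahedron, and
\begin{equation}
\sum_{i=1}^6u^i\otimes v^i=0,\qquad (u^i\cdot u^j)^2=\tfrac15\quad(i\neq j).
\label{relation}
\end{equation}
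The Gram determinant of any three $u^i$ is
$\frac25\pm\frac2{5\sqrt5}\neq0$, so the $u^i\otimes v^i$ are in general
position. The symmetric bilinear forms
\begin{equation}
Q_j(u,u')=5(u\cdot u^j)(u'\cdot u^j)-u\cdot u'
\label{Q}
\end{equation}
satisfy $Q_j(u^i,u^i)=4\delta_{ij}$. Hence the $u^i\otimes u^i$ are a basis
of the symmetric tensors. With $P_i=\proj{u^i\otimes v^i}$ and
$D=\sqrt5N\,{\rm Diag}(\frac12,\frac12,h)$, we have
\begin{equation}
(5-\epsilon)\sigma_\epsilon=(D\otimes D)\,\tilde\sigma_\epsilon\,(D\otimes D),
\qquad
\tilde\sigma_\epsilon=\sum_{i=1}^5P_i-\frac\epsilon5P_6 .
\label{tilde}
\end{equation}
Theorem~\ref{rankfive} rests on the following inequality.

\begin{lemma}\label{key}
There is a constant $K>0$ such that, for all complex $3\times3$ matrices
$A$ and $B$,
\begin{equation}
F(Au^6,Bv^6)\leq K\sum_{i=1}^5F(Au^i,Bv^i).
\end{equation}
\end{lemma}

Both sides can vanish at singular $A$ and $B$, so compactness alone does
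not give this. We need estimates for $F$ near its zeros. Write
$z_k=x_ky_k$. Then
\begin{equation}
F=|z_1-z_2-z_3|^2-4\,{\rm Re}(z_2\bar z_3)+\sum_k|x_ky_{k+1}|^2,
\end{equation}
and the same holds with $z_1$ and $z_2$ exchanged. Using
$4|z_2z_3|\leq|x_2y_3|^2+4|x_3y_2|^2$ and
$4|z_1z_3|\leq|x_3y_1|^2+4|x_1y_3|^2$, we obtain two bounds suited to the
corner $(e_2,e_1)$:
\begin{equation}
F\geq|x_3|^2\left(|y_1|^2-4|y_2|^2\right),\qquad
F\geq|y_3|^2\left(|x_2|^2-4|x_1|^2\right).
\label{cornerbound}
\end{equation}
For the flat zeros we compare $F$ with
\begin{equation}
G(x,y)=\sum_{k<l}\left(|z_k-z_l|^2+|x_k\bar y_l-x_l\bar y_k|^2\right).
\end{equation}
The second group of terms is $\|x\wedge\bar y\|^2$. For nonzero $x$ and
$y$, $G$ vanishes exactly at the flat zeros. Near them we may rescale $x$
and $y$ and write $x_k=e^{\alpha_k+i\chi_k}$ and
$y_k=e^{\beta_k+i(\theta_k-\chi_k)}$, where $\alpha,\beta,\theta$ are small
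real vectors, each with component sum zero. Neither $F$ nor $G$ depends on
$\chi$, and up to terms of third order
\begin{equation}
F=\sum_k\left[(\alpha_k+\beta_k)^2+2(\alpha_k+\beta_{k+1})^2
+3\theta_k^2\right],\qquad
G=6\sum_k\left(\alpha_k^2+\beta_k^2+\theta_k^2\right).
\end{equation}
Both quadratic forms are positive definite on the allowed vectors. Away
from the flat zeros, $G$ is bounded below on pairs of unit vectors. So for
some constant $K_0$,
\begin{equation}
F\leq K_0G\ \text{ everywhere},\qquad
G\leq K_0F\ \text{ for directions near a flat zero}.
\label{flatbound}
\end{equation}

{\bf Proof of Lemma~\ref{key}:}
Suppose that no $K$ exists. After a small perturbation and a rescaling, we
obtain a sequence of invertible pairs $(A,B)$ with equal operator norms
$\|A\|=\|B\|=M$, such that $x^i=Au^i$ and $y^i=Bv^i$ satisfy
\begin{equation}
F(x^6,y^6)=1,\qquad F(x^i,y^i)\to0\quad(i\leq5).
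\end{equation}
We suppress the index of the sequence. Note that $M$ is bounded away from
zero. Since the $u^i$ and $v^i$ are real, (\ref{relation}) gives
\begin{equation}
\sum_{i=1}^6x^i\otimes y^i=0,\qquad\sum_{i=1}^6x^i\otimes\bar y^i=0.
\label{two}
\end{equation}
Put $m_i=\|x^i\|\|y^i\|$ and $G_i=G(x^i,y^i)$. Passing to a subsequence, we
may assume that
\begin{equation}
A/M\to\hat A,\qquad B/M\to\hat B,\qquad x^i/\|x^i\|\to\xi^i,\qquad
y^i/\|y^i\|\to\eta^i,
\end{equation}
and that $M$, $m_i$ and $G_i$ converge in $[0,\infty]$. The pair
$(\xi^i,\eta^i)$ is a zero of $F$ if $i\leq5$ and $\lim m_i>0$, and also if
$i=6$ and $m_6\to\infty$.

Call an index $i$ \emph{large} if $\hat Au^i\neq0$ and $\hat Bv^i\neq0$.
Call it \emph{axial} if $\lim m_i>0$ and $\xi^i,\eta^i$ are non-parallel
coordinate vectors. By general position, $\hat A$ annihilates at most two
of the $u^i$, and at most one if its rank exceeds one. The same holds for
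$\hat B$ and the $v^i$.

\emph{Step 1. There are at least two axial indices.}
Let $J$ be the set of $i\leq5$ with $\lim G_i>0$. By~(\ref{two}) and the
triangle inequality, $\sqrt{G_6}\leq\sum_{i\leq5}\sqrt{G_i}$. Also
$G_6\geq1/K_0$ by~(\ref{flatbound}). So $J$ is not empty. For $j\in J$ we
have $\lim m_j>0$, so $(\xi^j,\eta^j)$ is a zero of $F$. It is not flat,
by~(\ref{flatbound}). It is therefore a corner, and $j$ is axial.

It remains to treat $J=\{j\}$, where we show that $6$ is axial. A cyclic
shift of coordinates preserves $F$ and $G$, so we may take the corner to be
$(e_2,e_1)$. By~(\ref{two}),
\begin{equation}
x^6\wedge\bar y^6=-x^j\wedge\bar y^j+o(1),\qquad
z^6_k-z^6_l=-(z^j_k-z^j_l)+o(1).
\end{equation}
Thus $(x^6\wedge\bar y^6)/m_j$ tends to a nonzero multiple of
$e_1\wedge e_2$. It follows that $m_j=O(m_6)$, so $\lim m_6>0$, and that
$\xi^6$ and $\eta^6$ lie in the span of $e_1$ and $e_2$. If $m_6\to\infty$,
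then $(\xi^6,\eta^6)$ is a zero of $F$ in this plane, and hence a corner.
If $m_6$ is bounded, so is $m_j$, and all $z^j_k$ tend to zero. The three
products $\xi^6_k\eta^6_k$ are then equal, and the third is zero. So
$\xi^6$ and $\eta^6$ have disjoint supports within $\{1,2\}$. In both cases
$6$ is axial.

From now on $j$ and $j'$ denote two distinct axial indices. We shall use
the following fact twice.
\begin{quote}
$(*)$ If $\hat Au^{j'}$ is a nonzero multiple of $e_a$, and $\hat Au^j$ is
a multiple (possibly zero) of $e_b$ with $b\neq a$, then at most two of the
vectors $\hat Au^i$ are flat.
\end{quote}
To see this, complete $u^j,u^{j'}$ to a real basis by a vector $w$. Each of
the other four $u^i$ is a multiple of $w+\mu_iu^j+\gamma_iu^{j'}$, and the
real numbers $\gamma_i$ are distinct by general position. Let $c$ be the
third coordinate. If $\hat Au^i$ is flat, then
$|(\hat Aw)_a+\gamma_i(\hat Au^{j'})_a|^2=|(\hat Aw)_c|^2$. This quadratic
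equation in $\gamma_i$ has at most two solutions.

\emph{Step 2. One of $\hat A,\hat B$ is singular, and $M\to\infty$.}
Suppose that both are invertible. Then every index is large, and any three
of the $\hat Au^i$ are linearly independent. Take three indices $i\leq5$
other than $j$ and $j'$. For each of them $\hat Au^i$ is flat or a
coordinate vector. At most one is a coordinate vector, since $j$ and $j'$
occupy two of the axes, and at most two are flat by $(*)$. So $\hat A$
sends three of the $u^i$ to the three axes and two others to flat vectors.
The first property makes $\hat A$ a diagonal matrix times a real matrix.
The ratios of corresponding components of the two flat vectors are then
real and of equal modulus, so two of the ratios coincide. The two flat
vectors are therefore coplanar with an axis, a contradiction.

If $M$ were bounded, $(A,B)$ would converge to a pair
$(A_\infty,B_\infty)$ with one member singular and
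$W_{A_\infty,B_\infty}(\tilde\sigma_1)=-1/5$. But filtering
$\tilde\sigma_1$ by this pair gives a positive PPT operator supported on
$2\otimes3$ or $3\otimes2$. Such an operator is separable~\cite{H1}, so the
value cannot be negative. Hence $M\to\infty$. In particular every large
index, including $6$ if it is large, gives a zero $(\xi^i,\eta^i)$ of $F$.

\emph{Step 3. Both $\hat A$ and $\hat B$ have rank one.}
If exactly one has rank one, there are at least three large indices. They
share a direction on one side, and by Lemma~\ref{zeros} also on the other.
This forces the other matrix to have rank one as well. So suppose that both
ranks are at least two.

Assume first that a large index $i$ gives a corner. By~(\ref{two}),
$\sum_l\hat Au^l\wedge\overline{\hat Bv^l}=0$. Only large indices that give
corners contribute to this sum, and different corners contribute linearly
independent bivectors. So a second large index $i'$ gives the same corner.
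Then $\hat A$ and $\hat B$ have rank two, with kernels in the spans of
$u^i,u^{i'}$ and of $v^i,v^{i'}$ respectively. By general position all six
indices are large, and no zero occurs three times. We thus have three
distinct zeros, at least one of them a corner, whose $\xi$'s lie in one
plane and whose $\eta$'s lie in one plane. If two of them are corners, the
$\xi$-plane is a coordinate plane, and it contains the $\xi$ of no third
zero. If two are flat, the two planes are complex conjugates. Each then
contains both coordinate vectors of the corner, and so contains no flat
vector. Both cases are impossible.

So every large index gives a flat zero, and $j,j'$ are not large. Each
matrix annihilates at most one vector. After exchanging $j$ and $j'$ if
necessary, $\hat Au^j=0$, $\hat Bv^{j'}=0$ and $\hat Au^{j'}\neq0$. The
other four indices are large, so four of the $\hat Au^i$ are flat. This
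contradicts $(*)$.

We may now write $\hat Au=f(u)\xi$ and $\hat Bv=g(v)\eta$ with nonzero
linear functionals $f$ and $g$. Some $i\leq5$ is large, so $(\xi,\eta)$ is
a zero of $F$.

\emph{Step 4. The zero $(\xi,\eta)$ is not a corner.}
Suppose that it is, say $(e_2,e_1)$. At least three indices $i\leq5$ have
$g(v^i)\neq0$. For these, $y^i/M$ tends to a nonzero multiple of $e_1$, and
(\ref{cornerbound}) gives $Mx^i_3\to0$. Three of the $u^i$ form a basis, so
$Mx^i_3\to0$ for all six indices. In the same way $My^i_3\to0$ for all six.
Since $\|x^i\|,\|y^i\|\leq M$ and $|z_3z_k|=|x_3y_k||x_ky_3|$, we get
\begin{equation}
F(x^i,y^i)=|x^i_1y^i_1-x^i_2y^i_2|^2+|x^i_1y^i_2|^2+o(1)
\qquad(i=1,\dots,6).
\end{equation}
The two expressions inside the moduli are linear in $x^i\otimes y^i$. They
tend to zero for $i\leq5$, and so by~(\ref{two}) also for $i=6$. This
contradicts $F(x^6,y^6)=1$.

\emph{Step 5. The zero $(\xi,\eta)$ is not flat.}
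Suppose that it is. Since $j$ and $j'$ are axial, $f$ vanishes at
$u^j,u^{j'}$ and $g$ vanishes at $v^j,v^{j'}$. We may therefore take $f$
and $g$ real, and write $\bar\eta=\kappa\xi$ with $\kappa\neq0$. The other
four indices are large, and we call their set $I$.

Choose three indices $i\leq5$ in $I$. For these $G_i\to0$
by~(\ref{flatbound}), so $x^i\wedge\bar y^i\to0$. As $\|x^i\|$ is of order
$M$, this means
\begin{equation}
\bar y^i=\lambda_ix^i+o(1/M),\qquad\lambda_i\to\kappa\,g(v^i)/f(u^i).
\end{equation}
Define $C$ by $Cv^i=\lambda_iu^i$ for these three indices. Then
$\bar B=AC+o(1/M)$, and $C$ converges to an invertible matrix $\hat C$.
Since $\|y^j\|\geq m_j/M$ and $\lim m_j>0$, the direction of $ACv^j$ tends
to $\bar\eta^j$. The same holds for $j'$.

The identity $f(u^i)\hat Cv^i=\kappa g(v^i)u^i$ holds for three indices in
$I$. It holds for the fourth as well, because (\ref{relation}) gives
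$\sum_{i\in I}f(u^i)v^i=0$ and $\sum_{i\in I}g(v^i)u^i=0$.
By~(\ref{relation}) again, the tensor
$u^j\otimes\hat Cv^j+u^{j'}\otimes\hat Cv^{j'}$ is then a combination of the
$u^i\otimes u^i$ with $i\in I$. It is thus symmetric, which means that
\begin{equation}
\hat Cv^j=a\,u^j+b\,u^{j'},\qquad\hat Cv^{j'}=b\,u^j+c\,u^{j'}
\end{equation}
for some numbers $a,b,c$. It is also annihilated by the forms $Q_j$ and
$Q_{j'}$ of~(\ref{Q}). Since $Q_j(u^j,u^{j'})=4\,u^j\cdot u^{j'}$, this
gives $a=c=-2b\,u^j\cdot u^{j'}$. Here $b\neq0$ because $\hat C$ is
invertible.

Fix $i\in I$ and consider the cross ratio
\begin{equation}
X=\frac{\det(u^i,u^{j'},Cv^j)\,\det(u^i,u^j,Cv^{j'})}
{\det(u^i,u^j,Cv^j)\,\det(u^i,u^{j'},Cv^{j'})}
\ \longrightarrow\ \frac{ac}{b^2}=\frac45 .
\end{equation}
It does not change when $A$ is applied to all five vectors, or when any of
them is rescaled. Therefore
\begin{equation}
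X\longrightarrow
\frac{\det(\xi,\xi^{j'},\bar\eta^j)\,\det(\xi,\xi^j,\bar\eta^{j'})}
{\det(\xi,\xi^j,\bar\eta^j)\,\det(\xi,\xi^{j'},\bar\eta^{j'})}.
\end{equation}
Scale $\xi$ to have components of modulus one. The other four vectors are
unit coordinate vectors, so each determinant has modulus $0$ or $1$. Those
in the denominator have modulus $1$, because $j$ and $j'$ are axial. Thus
$|X|$ tends to $0$ or $1$, and not to $4/5$.

Steps 4 and 5 together contradict Lemma~\ref{zeros}.
\eop

{\bf Proof of Theorem~\ref{rankfive}:}
By~(\ref{tilde}) it suffices to treat $\tilde\sigma_\epsilon$. We first
check that the span of the $u^i\otimes v^i$ contains no other product
vector. Let $\sum_ic_i\,u^i\otimes v^i=x\otimes y\neq0$, and let $f_1,f_2$
be independent linear functionals that vanish at $x$. Then
$\sum_ic_if_r(u^i)v^i=0$ for $r=1,2$. By~(\ref{relation}) and a count of
dimensions, every linear relation among the $v^i$ has coefficients $L(u^i)$
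for some linear functional $L$. So $c_if_r(u^i)=L_r(u^i)$ for some $L_1$
and $L_2$. The quadratic form $f_1L_2-f_2L_1$ vanishes at all six $u^i$,
and hence identically. It follows that $L_r=\lambda f_r$ for one number
$\lambda$. Thus $c_i=\lambda$ unless $u^i\propto x$, and
by~(\ref{relation}) $x\otimes y$ is a multiple of a single
$u^i\otimes v^i$.

A separable decomposition of $\tilde\sigma_\epsilon$ could therefore use
only the $P_i$. These are linearly independent, since their partial traces
are, and the coefficient of $P_6$ in~(\ref{tilde}) is negative. So
$\sigma_\epsilon$ is entangled for $0<\epsilon\leq1$.

If also $\epsilon\leq5/K$, Lemma~\ref{key} gives
$W_{A,B}(\tilde\sigma_\epsilon)\geq0$ for all $A$ and $B$. Hence
$(1\otimes\varphi_B)\sigma_\epsilon\geq0$ for all $B$. Applying the map to
the first system replaces $F(x,y)$ by $F(y,x)$. Now
$F(y,x)=F(\Pi x,\Pi y)$, where $\Pi$ exchanges two coordinates, so
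Lemma~\ref{key} covers that case too.
\eop

Since $\sigma_\epsilon$ equals its partial transpose, composing with
transposition does not help. By linearity, neither does composing $\varphi$
with arbitrary CP maps, or adding such compositions.

\section{Further examples in higher dimensions}
\label{examples}
Many UPB in $m\otimes n$ come from a partition of an $m\times n$ board into
tiles $T=R\times C$, where $R$ is a set of rows and $C$ is a set of
columns. Let $\tau_T$ be the sum of the basis vectors in $T$, and let
$\tau$ be the sum over the whole board. One completes each $\tau_T$ to an
orthogonal product basis of its tile, removes the vectors $\tau_T$, and
adds $\tau$. The associated state is proportional to
\begin{equation}
\sum_T\frac{\proj{\tau_T}}{|T|}-\frac{\proj{\tau}}{mn}.
\label{board}
\end{equation}
Suppose that three rows and three columns, taken in some order, cut the
tiles in the pattern~(\ref{tiles}). Let $E$ and $E'$ be the $3\times m$ and
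$3\times n$ matrices that select them. By~(\ref{tilevalue}), the functional
$W_{A_0E,B_0E'}$ takes the value $-16/(mn)$ on~(\ref{board}). So
$\varphi_{B_0E'}$ detects the state. We apply this to the two infinite
families of tile UPB in~\cite{T2}, numbering rows and columns from $0$.

The first is GenTiles1, in $n\otimes n$ with $n\geq4$ even. Its tiles are
$\{r\}\times\{r+1,\dots,r+\frac n2\}$ and
$\{c,\dots,c+\frac n2-1\}\times\{c\}$, with labels modulo $n$. For
$n\geq6$, the rows $(\frac n2+1,2,0)$ and the columns $(0,1,2)$ give the
pattern~(\ref{tiles}).

The second is GenTiles2, in $m\otimes n$ with $n\geq m\geq3$ and $n\geq4$.
For each $j$ modulo $m$ it has a short tile $\{j,j+1\}\times\{j\}$ and a
long tile made of the cells of row $j$ outside the columns $j-1$ and $j$.
The rows $(0,1,2)$ and the columns $(1,c,0)$ give the pattern for any
$c\notin\{0,1,2,m-1\}$. Such a column exists unless $m=n=4$.

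In all dimensions other than $4\otimes4$, the states of both families are
thus detected by the Choi map with the one filter $B_0$, acting on three
suitable levels.

\section{Concluding Remarks}
\label{conclusions}
The connection between the Choi map and UPB found in~\cite{SA} for two
examples holds for every two-qutrit UPB and for every PPT entangled state
of rank four. The reason is Equation~(\ref{coefficient}): such a state is a
real combination of six pure product states, and each coefficient is an
expectation value of an extension of the Choi map. Unitary extensions on
the second system do not suffice. The least rank of a PPT entangled state
that escapes all extensions is exactly five.

Our proofs of Theorems~\ref{unitary} and~\ref{rankfive} do not give
numerical thresholds for $\delta$ and $\epsilon$, and it would be useful to
find them. We have also not decided the $4\otimes4$ GenTiles states, or
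whether some UPB state in higher dimensions escapes every extension of the
Choi map.

\end{document}
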